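\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optical nonclassicality tests based on correlation revivals in general three-ports and in Bell multiports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent classical sources with random phases are known to produce no revival of the third-order intensity correlation when Gaussian pulses are scanned symmetrically through an ideal Bell three-port. In that test, identical quantum sources produce a revival only if $g^{(2)}<1/2$. We prove that classical revivals are impossible in every lossless three-port whose splitting ratios are at most $1/2$, for pulses of any shape and purity and for any delays or polarization rotations. The constant $1/2$ is optimal. For Gaussian pulses and nearly balanced three-ports with internal losses we find a necessary and sufficient condition, which shows that the original test tolerates a root-mean-square error of $10\%$ in the transfer matrix. The freedom to choose delays and intensities raises the quantum threshold to $g^{(2)}<1$, so that every sub-Poissonian source can produce a revival. Finally, we construct revival tests for Bell interferometers with any number $N\geq3$ of ports. One of them excludes even classical sources with correlated phases.
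\end{abstract}

\maketitle

\section{Introduction}

Photonic experiments can now bring three or more independent photons together in a multiport interferometer \cite{Spagnolo,Menssen,Jones}. The coincidence rates recorded as the photons are delayed have more structure than the Hong-Ou-Mandel dip \cite{HOM}, and need not vary monotonically with the delay \cite{Ra,Menssen}. Classical waves also interfere, so it is natural to ask which of these features require nonclassical light.

One approach is to bound the value of an intensity correlation. This was done at second order in Ref.~\cite{Rig16}, and the resulting bound can be violated with any sub-Poissonian state. Another approach, due to Rigovacca, Kolthammer, Di Franco, and Kim \cite{Rig18}, uses only the shape of the interference pattern. It concerns the case $N=3$ of
\begin{equation}\label{GN}
G_N=\frac{\av{I_1\cdots I_N}}{\av{I_1}\cdots\av{I_N}},
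\end{equation}
where $I_j$ is the intensity at output $j$. Those authors proved that $G_3$ is a plain dip for classical Gaussian pulses that enter an ideal Bell three-port with random phases and delays $-\tau,0,\tau$. A central peak, or \emph{revival}, therefore witnesses nonclassicality. They conjectured, with numerical support, that this remains true near the Bell interferometer, and asked for a condition on the interferometer that guarantees it. They also found that identical quantum sources give a revival only when $g^{(2)}<1/2$. More recently, Ikuta \cite{Ikuta} studied how the threefold visibility depends on photon statistics, mainly for identical inputs. For these, the rate at perfect overlap in a Bell three-port exceeds the rate at zero overlap only when $g^{(2)}<1/6$.

Here we prove the conjecture of Ref.~\cite{Rig18} and extend the test. For a lossless three-port, it suffices that no input send more than half of its power to a single output. Under this condition $G_3$ is smallest at perfect overlap for all classical sources of the model, whatever the shape and purity of the pulses and however they are made distinguishable. We treat internal losses separately, for Gaussian pulses. Because all delay patterns are now available in a Bell three-port, the test can be adapted to the source, and it then detects every sub-Poissonian state. For more than three ports we show that a single delay scan can give a classical revival, and we provide two scans that cannot.

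Section~\ref{sec:corr} sets out the classical and quantum models, and Sec.~\ref{sec:rev} reduces the question of a three-port revival to the sign of one function. The classical results are proved in Sec.~\ref{sec:cl}, with some estimates placed in the appendices. Section~\ref{sec:q} identifies quantum sources that give a revival, and Sec.~\ref{sec:end} discusses the scope of the results.

\section{Intensity correlation functions}\label{sec:corr}

We use the model of Ref.~\cite{Rig18}, enlarged to allow fluctuations of the mode occupied by each pulse.

\subsection{Classical scenario}

Source $\alpha$ emits a pulse of amplitude $a_\alpha=\sqrt{X_\alpha}\,e^{i\xi_\alpha}$ in a normalized frequency-polarization mode $\ket{\phi_\alpha}$. All the variables $X_\alpha,\xi_\alpha,\phi_\alpha$ are independent. The phases are uniform, and the intensities $X_\alpha$ have finite moments up to order $N$. We write
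\begin{equation}
x_\alpha=\av{X_\alpha},\quad
g_\alpha=\frac{\av{X_\alpha^2}}{x_\alpha^2},\quad
\rho_\alpha=\big\langle\,\ket{\phi_\alpha}\langle\phi_\alpha|\,\big\rangle .
\end{equation}
Classical sources have $g_\alpha\geq1$. We call the pulses pure if their modes do not fluctuate.

The interferometer acts on the spatial ports through a matrix $T$, which need not be unitary. With $S_{\alpha\beta}=\langle\phi_\alpha|\phi_\beta\rangle$, the integrated output intensities are
\begin{equation}\label{Ij}
I_j=\sum_{\alpha,\beta}T_{j\alpha}^*T_{j\beta}\,a_\alpha^*a_\beta\,S_{\alpha\beta}.
\end{equation}
The Bell $N$-port has $T_{j\alpha}=\omega^{j\alpha}/\sqrt N$, where $\omega=e^{2\pi i/N}$ and port indices are taken modulo $N$. The denominator of \Eq{GN} is independent of the modes, so we work with the numerator $F_N=\av{I_1\cdots I_N}$. Invertible diagonal factors on either side of $T$ can be dropped: those at the outputs cancel in $G_N$, and those at the inputs only rescale the $x_\alpha$.

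Let now $N=3$, and let $(\alpha,\beta,\gamma)$ denote a cyclic permutation of $(1,2,3)$. Put
\begin{equation}
P_{j\nu}=|T_{j\nu}|^2,\quad W_{j\gamma}=T_{j\alpha}^*T_{j\beta},\quad
Y_\gamma=a_\alpha^*a_\beta S_{\alpha\beta}.
\end{equation}
Then $I_j=\sum_\nu P_{j\nu}X_\nu+2\re\sum_\gamma W_{j\gamma}Y_\gamma$. Among products of one, two, or three factors $Y_\gamma$ and $Y_\gamma^*$, only $|Y_\gamma|^2$, $Y_1Y_2Y_3$, and the conjugate of the latter survive the phase average. Hence
\begin{align}\label{F3}
\frac{F_3}{x_1x_2x_3}={}&\text{const}-\sum_\gamma A_\gamma\Tr(\rho_\alpha\rho_\beta)\notag\\
&+\re\big[C\Tr(\rho_1\rho_2\rho_3)\big],
\end{align}
where the constant does not depend on the modes, and
\begin{align}
A_\gamma&=K_{\gamma\gamma}+\sum_{\nu\neq\gamma}K_{\gamma\nu}\,g_\nu\frac{x_\nu}{x_\gamma},\label{A}\\
K_{\gamma\nu}&=-2\re\sum_jP_{j\nu}W_{j+1,\gamma}W_{j+2,\gamma}^*,\label{K}\\
C&=2\perm W.\label{C}
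\end{align}
We take all $x_\alpha>0$; the classical inequalities below extend to an empty input by continuity. For pure pulses, \Eq{F3} is a rearrangement of the expression in Ref.~\cite{Rig18}. The same traces describe mixed single photons \cite{Shch,Jones}.

\subsection{Quantum scenario}

A quantum source emits a Fock-diagonal state of the mode $\phi_\alpha$, with a photon-number distribution independent of that mode. We consider narrowband pulses, for which intensity is proportional to photon number. As shown in Ref.~\cite{Rig18}, $F_N$ is then obtained by replacing each $a_\alpha$ in \Eq{Ij} with an annihilation operator and ordering the product normally. Equations~\eqref{F3}--\eqref{C} therefore remain valid with
\begin{equation}
x_\alpha=\av{\hat n_\alpha},\qquad
g_\alpha=\av{\hat n_\alpha(\hat n_\alpha-1)}/\av{\hat n_\alpha}^2 .
\end{equation}
Thus $g_\alpha$ is the usual $g^{(2)}$, which is unchanged by attenuation. The source is sub-Poissonian when $g_\alpha<1$. The parameter $\mu$ of Ref.~\cite{Rig18} equals $1-g^{(2)}$.

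\section{Revivals in general scans}\label{sec:rev}

A \emph{scan} starts from matched pulses, $\rho_\alpha=\rho$ for all $\alpha$, and applies a unitary mode transformation to each of them:
\begin{equation}\label{scan}
\rho_\alpha=V_\alpha\rho V_\alpha^\dagger .
\end{equation}
This covers delays, frequency shifts, dispersion, and polarization rotations. We say that the scan shows a \emph{revival} if $G_N$ is strictly larger for matched pulses than at some other setting. Any peak at zero delay is a revival in this sense.

For three ports, define
\begin{equation}\label{d}
d_\gamma^2=\Tr\rho^2-\Tr(\rho_\alpha\rho_\beta)=\tfrac12\Tr(\rho_\alpha-\rho_\beta)^2 .
\end{equation}
The numbers $d_\gamma\geq0$ are proportional to the Hilbert-Schmidt distances between three operators, so they satisfy the triangle inequalities. The change of $F_3/(x_1x_2x_3)$ from its matched value is
\begin{equation}\label{Delta}
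\Delta=\sum_\gamma A_\gamma d_\gamma^2-\re\big\{C\big[\Tr\rho^3-\Tr(\rho_1\rho_2\rho_3)\big]\big\},
\end{equation}
and a revival means that $\Delta<0$ at some setting.

A \emph{Gaussian scan} uses pure pulses whose power spectrum is Gaussian with variance $\sigma^2$, delayed by $\kappa_\alpha\tau$ for fixed real numbers $\kappa_\alpha$. Put $\delta=\sigma\tau$, $t=\delta^2$, and $\ell_\gamma=|\kappa_\alpha-\kappa_\beta|$. We give the label $3$ to the pulse that arrives between the other two, so that $\ell_3=\ell_1+\ell_2$. The symmetric scan of Ref.~\cite{Rig18} is $\ell=(1,1,2)$. In a Gaussian scan $\Tr(\rho_\alpha\rho_\beta)=e^{-\ell_\gamma^2t}$ and $\Tr(\rho_1\rho_2\rho_3)=e^{-st}$, where
\begin{equation}
s=\tfrac12\sum_\gamma\ell_\gamma^2=\ell_1^2+\ell_1\ell_2+\ell_2^2 .
\end{equation}
The slope of the pattern has the sign of
\begin{equation}\label{h}
h(t)=e^{st}\frac{d\Delta}{dt}=\sum_\gamma A_\gamma D_\gamma^2-s\re C,
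\end{equation}
with
\begin{gather}
D_1=\ell_1e^{\ell_2\ell_3t/2},\qquad D_2=\ell_2e^{\ell_1\ell_3t/2},\notag\\
D_3=\ell_3e^{-\ell_1\ell_2t/2}.\label{D}
\end{gather}
Note that $D_\alpha D_\beta=\ell_\alpha\ell_\beta e^{\ell_\gamma^2t/2}$. If $h(0)<0$, there is a peak at zero delay. If $h(t)\geq0$ for all $t\geq0$, then $G_3$ is nondecreasing in $|\delta|$.

\section{Classical no-revival results}\label{sec:cl}

We begin with three-ports that are lossless apart from their inputs and outputs. We then allow internal losses, and finally turn to larger interferometers.

\subsection{Lossless three-ports, arbitrary pulses}\label{sec:lossless}

\noindent\textbf{Result 1.} \emph{Let $T$ be a $3\times3$ unitary matrix with}
\begin{equation}\label{half}
|T_{j\alpha}|^2\leq\tfrac12\quad\text{for all }j,\alpha .
\end{equation}
\emph{Suppose that $g_\alpha g_\beta\geq1$ for every pair of distinct sources, as is true classically. Then no scan shows a revival, and in every Gaussian scan $G_3$ is nondecreasing in $|\delta|$. If $1/2$ is replaced by any larger number, both conclusions fail, even for classical sources in the symmetric scan.}

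\medskip
Condition \eqref{half} can be checked by illuminating one input at a time. It holds for every unitary matrix within operator-norm distance $1/\sqrt2-1/\sqrt3>0.129$ of the Bell three-port.

The proof starts by using unitarity, which gives $\sum_jW_{j\gamma}=0$. It follows that
\begin{equation*}
-2\re W_{j+1,\gamma}W_{j+2,\gamma}^*=\sum_k|W_{k\gamma}|^2-2|W_{j\gamma}|^2
\end{equation*}
and, by inclusion-exclusion over repeated row indices, that $\perm W=2\sum_jW_{j1}W_{j2}W_{j3}$. Therefore
\begin{equation}\label{KU}
\begin{split}
K_{\gamma\nu}&=\sum_jP_{j\alpha}P_{j\beta}(1-2P_{j\nu}),\\
C&=4\sum_jP_{j1}P_{j2}P_{j3}.
\end{split}
\end{equation}
Under \Eq{half} all these numbers are nonnegative.

Next we bound the three-pulse term of \Eq{Delta} by the pairwise terms. Let $e_3(H)$ be the third elementary symmetric function of the eigenvalues of a Hermitian matrix, and let $M$ be the symmetric trilinear form with $M(H,H,H)=e_3(H)$. G\aa rding's inequality \cite{Garding}, applied to the hyperbolic polynomial $e_3$, states that
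\begin{equation}
M(H_1,H_2,H_3)\geq\big[e_3(H_1)e_3(H_2)e_3(H_3)\big]^{1/3}
\end{equation}
for positive semidefinite matrices. Finite-rank approximation in trace norm extends it to density operators. For these,
\begin{equation*}
6M(\rho_1,\rho_2,\rho_3)=1-\sum_\gamma\Tr(\rho_\alpha\rho_\beta)+2\re\Tr(\rho_1\rho_2\rho_3).
\end{equation*}
The operators in \Eq{scan} all have the spectrum of $\rho$. Hence $M(\rho_1,\rho_2,\rho_3)\geq M(\rho,\rho,\rho)$, that is,
\begin{equation}\label{gard}
\Tr\rho^3-\re\Tr(\rho_1\rho_2\rho_3)\leq\tfrac12\sum_\gamma d_\gamma^2 .
\end{equation}
For pure pulses this says only that $\det S\geq0$.

It now suffices to show that
\begin{equation}\label{key}
\sum_\gamma A_\gamma d_\gamma^2\geq\frac C2\sum_\gamma d_\gamma^2
\end{equation}
for every nonnegative triple $d$ obeying the triangle inequalities. Define a symmetric matrix $L$ by
\begin{equation}\label{L}
L_{\gamma\gamma}=K_{\gamma\gamma}-\frac C2,\qquad
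L_{\gamma\nu}=\sqrt{K_{\gamma\nu}K_{\nu\gamma}}\quad(\gamma\neq\nu).
\end{equation}
The arithmetic-geometric mean inequality and $g_\gamma g_\nu\geq1$ give
\begin{equation*}
K_{\gamma\nu}g_\nu\frac{x_\nu}{x_\gamma}d_\gamma^2
+K_{\nu\gamma}g_\gamma\frac{x_\gamma}{x_\nu}d_\nu^2\geq2L_{\gamma\nu}d_\gamma d_\nu .
\end{equation*}
The left side of \Eq{key} minus its right side is thus at least $d^{\mathsf T}Ld$, which no longer involves the source intensities. Appendix~\ref{app:L} shows that \Eq{half} implies $d^{\mathsf T}Ld\geq0$ for all such triples. Equations~\eqref{Delta}, \eqref{gard}, and \eqref{key} then give $\Delta\geq0$.

For a Gaussian scan we must also prove $h(t)\geq0$. Suppose first that the $D_\gamma$ obey the triangle inequalities. The bound $e^z\geq1+z$ gives
\begin{equation*}
\sum_\gamma D_\gamma^2\geq2s+\ell_1\ell_2\ell_3(\ell_1+\ell_2-\ell_3)t=2s,
\end{equation*}
so \Eq{key} with $d=D$ yields $h\geq0$. Otherwise, since $D_3\leq D_1+D_2$ always holds, we may assume $D_1>D_2+D_3$. Using $A_1\geq0$ and applying \Eq{key} to $(D_2+D_3,D_2,D_3)$, we get
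\begin{equation*}
h\geq C\,(D_2^2+D_2D_3+D_3^2-s).
\end{equation*}
Here $D_2^2+D_3^2\geq\ell_2^2+\ell_3^2-\ell_1^2\ell_2\ell_3t$, while $e^{z/2}\geq z$ gives $D_2D_3\geq\ell_1^2\ell_2\ell_3t$. As $\ell_3^2\geq s$, again $h\geq0$. The examples showing that $1/2$ is optimal are constructed in Appendix~\ref{app:sharp}.

\subsection{Three-ports with internal losses}\label{sec:lossy}

With internal losses, \Eq{KU} is no longer available and we return to Eqs.~\eqref{K} and \eqref{C}. Let $k$ and $k'$ be the smallest and largest entries of $K$. For a Gaussian scan with $\ell_1,\ell_2>0$, define
\begin{equation}\label{Lambda}
\Lambda=\inf_{y_1,y_2,y_3>0}\ \sum_{\gamma,\nu}K_{\gamma\nu}\,\ell_\gamma\ell_\nu\frac{y_\nu}{y_\gamma}.
\end{equation}
If $k>0$, this is a convex minimization in the two variables $\ln(y_1/y_3)$ and $\ln(y_2/y_3)$. Pairing reciprocal ratios shows that $\Lambda\geq k(\ell_1+\ell_2+\ell_3)^2$.

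\medskip
\noindent\textbf{Result 2.} \emph{Suppose that $0<k'\leq3k$. The Gaussian scan is free of revivals for all classical sources if and only if $\Lambda\geq s\re C$. In that case $G_3$ is nondecreasing in $|\delta|$. For the symmetric scan this conclusion holds whenever, up to diagonal factors,}
\begin{equation}\label{ball}
T_{j\alpha}=\omega^{j\alpha}e^{z_{j\alpha}},\qquad
\Big(\frac19\sum_{j,\alpha}|z_{j\alpha}|^2\Big)^{1/2}\leq\frac1{10}.
\end{equation}

\medskip
For necessity, take constant intensities $x_\gamma=\ell_\gamma y_\gamma$. Then $h(0)+s\re C$ equals the sum in \Eq{Lambda}. If $\Lambda<s\re C$, some $y$ therefore gives $h(0)<0$.

For sufficiency, fix $y$ and consider
\begin{equation*}
f_y(t)=\sum_{\gamma,\nu}K_{\gamma\nu}D_\gamma(t)D_\nu(t)\frac{y_\nu}{y_\gamma}.
\end{equation*}
This is a positive combination of exponentials, so it is convex in $t$. By \Eq{D}, the diagonal terms contribute at least $\ell_1\ell_2\ell_3[k(\ell_1+\ell_2)-k'\ell_3]$ to $f_y'(0)$. The off-diagonal terms, taken in pairs, contribute at least $\ell_1\ell_2\ell_3\,k(\ell_1+\ell_2+\ell_3)$. Thus
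\begin{equation*}
f_y'(0)\geq\ell_1\ell_2\ell_3^2\,(3k-k')\geq0,
\end{equation*}
and $f_y(t)\geq f_y(0)\geq\Lambda$ for every $y$ and every $t\geq0$. Given classical sources and a value of $t$, choose $y_\gamma=x_\gamma/D_\gamma(t)$. Since $g_\nu\geq1$, we obtain $\sum_\gamma A_\gamma D_\gamma^2\geq f_y(t)\geq\Lambda$, and hence $h(t)\geq0$.

For the symmetric scan $s=3$ and $\Lambda\geq16k$. Appendix~\ref{app:ball} verifies that \Eq{ball} implies $0<k'\leq3k$ and $16k\geq3\re C$, after removal of diagonal factors. This completes the proof.

Result 2 establishes the conjecture of Ref.~\cite{Rig18} in a neighborhood that does not depend on the sources. As an example, take the circuit simulated there, with ideal angles and amplitude transmission $\eta=0.8$ per beamsplitter. The losses of the first and last beamsplitters are diagonal factors. Up to row factors, the middle loss adds to each of two rows $\pm(1-\eta)/(1+\eta)=\pm1/9$ times the other. The root-mean-square error is then at most $\sqrt{2/3}\,\ln(9/8)<0.097$, so \Eq{ball} holds.

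\subsection{Bell interferometers of any size}\label{sec:N}

For every $N\geq4$ there are classical sources that show a revival in a Bell $N$-port when one pulse is delayed (Appendix~\ref{app:N}). A valid test must therefore restrict the scan. We do so by using the cyclic symmetry of the interferometer, with pure pulses throughout.

We call a setting \emph{circulant} if $S_{\alpha\beta}$ depends only on $\beta-\alpha$ modulo $N$. An example is the polarization scan
\begin{equation}\label{pol}
\ket{\phi_\alpha}=\cos\theta\,\ket H+\omega^\alpha\sin\theta\,\ket V ,
\end{equation}
which is matched at $\theta=0$. Such star-shaped polarization patterns have been used for other purposes in Refs.~\cite{Menssen,Seron,Bhatti}.

A \emph{cycled delay scan} uses pulses of any shape with spectral variance $0<\sigma^2<\infty$. For each $\tau$, one applies the delays $\kappa_{\alpha+n}\tau$ for $n=1,\dots,N$ in turn. We write $\overline F_N(\delta)$ for the mean of the $N$ resulting values of $F_N$. We also write
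\begin{equation*}
\kappa_\alpha=\sum_m\hat\kappa_m\omega^{m\alpha},\qquad
B_l=\frac1N\sum_n(\kappa_{n+l}-\kappa_n)^2 .
\end{equation*}

\medskip
\noindent\textbf{Result 3.} \emph{Consider classical light in a Bell $N$-port.}

\emph{(a) At every circulant setting, $F_N$ is at least its value at $S_{\alpha\beta}\equiv1$. This holds for any joint distribution of the amplitudes $a_\alpha$, including correlated phases.}

\emph{(b) For sources with random phases, a cycled delay scan satisfies $\overline F_N(\delta)=F_N(0)+\Gamma\delta^2+o(\delta^2)$, with}
\begin{equation}\label{Gbound}
\Gamma\geq\frac{1}{2N^{N-1}}\sum_{\alpha\neq\beta}B_{\alpha-\beta}\av{X_\alpha^{N-1}X_\beta}.
\end{equation}
\emph{If the $\kappa_\alpha$ are distinct and at least two sources emit light, zero delay is a strict local minimum. This remains true for all $T$ in a neighborhood of the Bell matrix that depends only on $N$ and $\kappa$.}

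\medskip
Let $b_j=N^{-1/2}\sum_\alpha\omega^{j\alpha}a_\alpha$, so that $J_j=|b_j|^2$ is the output intensity for matched pulses. A circulant Gram matrix of unit vectors has the form $S_{\alpha\beta}=\sum_mp_m\omega^{m(\beta-\alpha)}$, with $p_m\geq0$ and $\sum_mp_m=1$. Equation~\eqref{Ij} becomes
\begin{equation}\label{mix}
I_j=\sum_mp_mJ_{j+m}.
\end{equation}
The weighted arithmetic-geometric mean inequality now gives
\begin{equation*}
\prod_jI_j\geq\prod_j\prod_mJ_{j+m}^{p_m}=\prod_jJ_j
\end{equation*}
for each realization of the amplitudes. This proves (a).

For (b), absorb the phase due to the mean frequency into $\xi_\alpha$. In setting $n$ the overlaps are then $1-\frac12\delta^2(\kappa_{\alpha+n}-\kappa_{\beta+n})^2+o(\delta^2)$. Since $F_N$ is a polynomial in the overlaps, to order $\delta^2$ we may average them over $n$ first. Parseval's identity and $|\hat\kappa_{-m}|=|\hat\kappa_m|$ give
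\begin{equation}\label{Bl}
B_l=\sum_m|\hat\kappa_m|^2|1-\omega^{ml}|^2=2\sum_m|\hat\kappa_m|^2(1-\omega^{ml}).
\end{equation}
To this order, the averaged overlaps thus lead to $I_j=J_j+\delta^2\sum_m|\hat\kappa_m|^2(J_{j+m}-J_j)$, and
\begin{align}
\Gamma&=\sum_{m\neq0}|\hat\kappa_m|^2\sum_j\Big\langle(J_{j+m}-J_j)\prod_{i\neq j}J_i\Big\rangle\label{G1}\\
&=\frac12\sum_{m\neq0}|\hat\kappa_m|^2\sum_j\Big\langle(J_{j+m}-J_j)^2\!\!\prod_{i\neq j,j+m}\!\!J_i\Big\rangle.\label{G2}
\end{align}
The second line pairs the terms $(j,m)$ and $(j+m,-m)$.

Each quantity averaged in \Eq{G2} is the squared modulus of $(J_{j+m}-J_j)\prod_{i\neq j,j+m}b_i$. In this polynomial, for $\alpha\neq\beta$, the only monomial with phase $(N-1)\xi_\alpha-\xi_\beta$ is $a_\alpha^{N-1}a_\beta^*$. Its coefficient has squared modulus $N^{-N}|1-\omega^{m(\alpha-\beta)}|^2$. Bessel's inequality for the phase average, followed by \Eq{Bl}, gives \Eq{Gbound}.

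Finally, for general $T$, the coefficient $\Gamma$ is the mean of a homogeneous polynomial of degree $N$ in the $X_\alpha$, whose coefficients are continuous in $T$. No pure power $X_\alpha^N$ occurs, since a single source is insensitive to its delay. Every other monomial is at most $\sum_{\alpha\neq\beta}X_\alpha^{N-1}X_\beta$, as one sees by selecting the two largest intensities. For distinct $\kappa_\alpha$ we have $B_l>0$ for all $l\neq0$. A small enough change of $T$ therefore alters $\Gamma$ by at most half the right side of \Eq{Gbound}, for all sources at once.

\section{Revivals for quantum sources}\label{sec:q}

\subsection{Bell three-port, sub-Poissonian sources}

For the Bell three-port, the hypothesis on the sources in Result 1 is also necessary.

\medskip
\noindent\textbf{Result 4.} \emph{Three independent Fock-diagonal sources of pure Gaussian pulses show a revival in a Bell three-port, for some scan and some input attenuations, if and only if $g_\alpha g_\beta<1$ for some pair of them. The scan can be chosen to be a delay scan in which $G_3(\delta)$ has a central peak between exactly two minima.}

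\medskip
In particular, any one sub-Poissonian source suffices when it is combined with two phase-randomized lasers.

Necessity follows from Result 1. For sufficiency, \Eq{KU} gives $K_{\gamma\nu}=1/9$ and $C=4/9$, so
\begin{equation}\label{h0}
9h(0)=\sum_{\gamma\neq\nu}\ell_\gamma^2\,g_\nu\frac{x_\nu}{x_\gamma}-\sum_\gamma\ell_\gamma^2 .
\end{equation}
Attenuation sets the ratios of the $x_\gamma$ freely. The best choice is $x_\gamma\propto\ell_\gamma/\sqrt{g_\gamma}$, understood as a limit if some $g_\gamma$ vanish. It gives
\begin{equation}\label{hmin}
\inf_x9h(0)=2\sum_{\gamma<\nu}\sqrt{g_\gamma g_\nu}\,\ell_\gamma\ell_\nu-\sum_\gamma\ell_\gamma^2 .
\end{equation}
Label the sources so that $g_2g_3<1$, and take $\ell_2=1$. As $\ell_1\to0$, the right side tends to $2(\sqrt{g_2g_3}-1)<0$. Hence $h(0)<0$ for some $\ell_1>0$ and some positive intensities. Since all $A_\gamma>0$, the function $h$ in \Eq{h} is convex and tends to $+\infty$. It therefore has exactly one positive zero, which gives the stated shape.

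If the three sources share the same value $g$, \Eq{hmin} shows that a peak with $h(0)<0$ can be obtained precisely when
\begin{equation}
g<\frac{\ell_1^2+\ell_1\ell_2+\ell_2^2}{\ell_1^2+3\ell_1\ell_2+\ell_2^2}.
\end{equation}
With equal intensities, \Eq{h0} returns the threshold $g<1/2$ of Ref.~\cite{Rig18}. In the same symmetric scan, making the undelayed source twice as bright as the others already raises it to $3/5$. Asymmetric scans bring it arbitrarily close to $1$. For example, $n$-photon Fock states have $g=1-1/n$ and give a revival with gaps and intensities both in the ratio $1:2n:2n+1$. The original test detects them only for $n=1$.

The peak is small for weakly sub-Poissonian light. For $\ell_1=0$, $g_1=1$, $g_2=g_3=1-\mu$, and $x\propto(\mu/2,1,1)$, \Eq{Delta} gives $G_3(0)-G_3(\infty)=12\mu^2/(4+\mu)^3$.

\subsection{Bell multiports, Fock inputs}

Both tests of Result 3 are violated by quantum light for every $N\geq3$. Equations~\eqref{mix} and \eqref{G1} are algebraic identities, so they remain valid under normal ordering. What is lost is the positivity of \Eq{G2}.

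Take first one photon per input, with $N$ odd. For any list of outputs $l_1,\dots,l_N$,
\begin{equation}
\Big\langle{:}\prod_j\hat J_{l_j}{:}\Big\rangle=N^{-N}\big|\perm(\omega^{l_j\alpha})\big|^2 .
\end{equation}
A cyclic shift of the columns leaves the permanent unchanged and also multiplies it by $\omega^{\sum_jl_j}$. It thus vanishes unless $\sum_jl_j\equiv0$ modulo $N$, which is the known suppression law \cite{Lim,Tichy}.

For $l_j=j$ we obtain the permanent of the Fourier matrix \cite{Graham}, which is nonzero for odd $N$. Indeed, it differs from the determinant by twice an algebraic integer. If it vanished, $|\det(\omega^{j\alpha})|^2/4=N^N/4$ would be an algebraic integer.

In the scan of \Eq{pol}, \Eq{mix} reads $I_j=\cos^2\theta\,J_j+\sin^2\theta\,J_{j+1}$. A term of $\prod_jI_j$ with $r$ shifted factors has $\sum_jl_j\equiv r$, so only $r=0$ and $r=N$ survive. The same cancellation underlies the generation of entangled states in Ref.~\cite{Bhatti}. Here it gives
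\begin{equation}\label{cos}
F_N(\theta)=\big(\cos^{2N}\theta+\sin^{2N}\theta\big)F_N(0),\qquad F_N(0)>0 .
\end{equation}
Between $\theta=0$ and $\theta=\pi/4$ the coincidence rate falls by a factor $2^{N-1}$, whereas classically it cannot fall at all. Likewise, all the shifted terms in \Eq{G1} vanish, so a cycled delay scan has
\begin{equation}
\Gamma=-NF_N(0)\sum_{m\neq0}|\hat\kappa_m|^2<0
\end{equation}
for every nonconstant $\kappa$.

For arbitrary $N\geq3$, including even $N$, send $N-2$ photons into port $0$ and one into each of the ports $\pm1$. The amplitude for the output list $l_j$ is proportional to the coefficient of $a_0^{N-2}a_1a_{-1}$ in $\prod_j(a_0+\omega^{l_j}a_1+\omega^{-l_j}a_{-1})$. This coefficient is $|\sum_j\omega^{l_j}|^2-N$. It equals $-N$ for $l_j=j$, and $|1-\omega^m|^2-N$ when one index is shifted by $m\neq0$. Since $0<|1-\omega^m|^2\leq4<2N$, the second value is smaller in modulus. Every average in \Eq{G1} is therefore negative, and $\Gamma<0$ for nonconstant $\kappa$. The case $m=1$ shows that $F_N$ also decreases at small $\theta$ in the polarization scan.

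\section{Discussion and conclusions}\label{sec:end}

A revival of $G_3$ witnesses nonclassicality under much weaker conditions than those of Ref.~\cite{Rig18}. In a three-port without internal losses, one needs only to know that no splitting ratio exceeds $1/2$. The pulses must be matched at the reference setting, but their shape, purity, and brightness, and the transformations applied to them, may all be unknown. In the Bell three-port, revivals reveal every sub-Poissonian source. They thus reach the same states as the second-order criterion of Ref.~\cite{Rig16}, while requiring only a comparison of two unnormalized coincidence rates.

The polarization test needs still fewer assumptions about the sources. Classical pulses with suitably controlled relative phases can imitate a complete Hong-Ou-Mandel dip \cite{Sadana}. By Result 3(a), no distribution of amplitudes and phases that stays fixed during the scan can imitate \Eq{cos}.

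Some restrictions remain. Our treatment of internal losses in three-ports assumes pure Gaussian pulses, and the full sensitivity of Result 4 is proved for the balanced three-port. For $N\geq4$, the polarization test is global but the delay test concerns only the neighborhood of zero delay. It would be useful to find a condition on the splitting ratios of a general $N$-port that plays the role of \Eq{half} for cycled scans, and to extend those scans to mixed pulses.

\appendix

\section{Positivity of $L$ on triangles}\label{app:L}

Let $P$ be doubly stochastic with entries at most $1/2$, and define $K$, $C$, and $L$ by Eqs.~\eqref{KU} and \eqref{L}. A triple obeying the triangle inequalities is a nonnegative combination of $(0,1,1)$, $(1,0,1)$, and $(1,1,0)$. It therefore suffices to show that the bilinear form $L$ is nonnegative on every pair of these vectors. Up to relabeling, there are two inequalities:
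\begin{align}
L_{12}+L_{13}+L_{23}+K_{33}-C/2&\geq0,\label{cross}\\
K_{11}+K_{22}-C+2\sqrt{K_{12}K_{21}}&\geq0.\label{diag}
\end{align}

\emph{Proof of \Eq{cross}.} The entries of each row of $P$ sum to $1$ and are at most $1/2$, so they are the sides of a possibly degenerate triangle. Rows containing a zero do not contribute to $C$, and we drop them from the lower bound below. For any other row, let $\vartheta_{j\gamma}$ be the angle opposite $P_{j\gamma}$. The law of cosines gives
\begin{align*}
(1-2P_{j1})(1-2P_{j2})&=P_{j3}^2-(P_{j1}-P_{j2})^2\\
&=4P_{j1}P_{j2}\sin^2(\vartheta_{j3}/2).
\end{align*}
By the Cauchy-Schwarz inequality,
\begin{align*}
L_{12}&\geq\sum_jP_{j3}\sqrt{P_{j1}P_{j2}(1-2P_{j1})(1-2P_{j2})}\\
&=2\sum_jP_{j1}P_{j2}P_{j3}\sin(\vartheta_{j3}/2),
\end{align*}
and similarly for $L_{13}$ and $L_{23}$. The angles in a row sum to $\pi$, and $\sin(\vartheta/2)\geq\vartheta/\pi$ on $[0,\pi]$. Hence $L_{12}+L_{13}+L_{23}\geq C/2$. Since $K_{33}\geq0$, \Eq{cross} follows.

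\emph{Proof of \Eq{diag}.} Put $p_j=P_{j3}$, $q_j=P_{j1}-P_{j2}$, and $e_j=3p_j-1$. Then
\begin{equation*}
\sum_jq_j=\sum_je_j=0,\qquad |q_j|\leq p_j,\qquad -1\leq e_j\leq\tfrac12 .
\end{equation*}
Define $\Sigma=K_{12}+K_{21}$, $\Xi=K_{12}-K_{21}$, and $E=K_{11}+K_{22}+\Sigma-C$. The claim becomes
\begin{equation}\label{goal}
\Sigma-\sqrt{\Sigma^2-\Xi^2}\leq E .
\end{equation}
Suppressing the summation index $j$, \Eq{KU} gives
\begin{align*}
\Sigma&=\sum p\,[p(1-p)-q^2],\\
K_{11}+K_{22}&=\sum p\,[p(1-p)+q^2],\\
C&=\sum p\,[(1-p)^2-q^2],\\
\Xi&=\sum p(1-2p)\,q .
\end{align*}
Substituting $p=(1+e)/3$ and using the two vanishing sums, we find
\begin{align}
E&=\sum\Big[\tfrac19e^2(1-e)+pq^2\Big],\label{E}\\
E+\Sigma&=\tfrac29+\tfrac1{27}\sum e^2(3-4e)\geq\tfrac29,\label{ES}\\
\Xi&=-\tfrac19\sum e(1+2e)\,q .
\end{align}
The Cauchy-Schwarz inequality for three terms gives
\begin{equation*}
9\,\Xi^2\leq\sum\tfrac13e^2(1+2e)^2q^2 .
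\end{equation*}
We compare this sum with \Eq{E} term by term. If $e\geq0$, then $e(1+2e)\leq1$ and $p\geq1/3$, so the term is at most $pq^2$. If $e<0$, then $|1+2e|\leq1$ and $q^2\leq1/9$, so it is at most $e^2/27\leq e^2(1-e)/9$. Hence $9\,\Xi^2\leq E$.

If $\Sigma\leq E$, \Eq{goal} is immediate. Otherwise \Eq{ES} gives $\Sigma>1/9$, and
\begin{equation*}
\Sigma-\sqrt{\Sigma^2-\Xi^2}\leq\Xi^2/\Sigma\leq9\,\Xi^2\leq E .
\end{equation*}

\section{Optimality of the constant $1/2$}\label{app:sharp}

For small $\epsilon>0$, let $T$ be a real orthogonal matrix with third column
\begin{equation*}
\Big(\sqrt{\tfrac12+\epsilon},\ \sqrt{\tfrac12-\epsilon-\epsilon^4},\ \epsilon^2\Big).
\end{equation*}
Obtain its second column by orthonormalizing $(\frac12,-\frac12,-\frac1{\sqrt2})$ against the third. As $\epsilon\to0$, the first column tends to $\pm(\frac12,-\frac12,\frac1{\sqrt2})$, so $\max P_{j\alpha}\to1/2$.

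Put $w_j=|T_{j2}T_{j3}|$. Orthogonality gives $w_1=w_2+w_3$, with $w_2\to1/\sqrt8$ and $w_3/\epsilon^2\to1/\sqrt2$. By \Eq{KU},
\begin{align*}
K_{13}&=-2\epsilon w_1^2+2(\epsilon+\epsilon^4)w_2^2+(1-2\epsilon^4)w_3^2\\
&=-4\epsilon w_2w_3+O(\epsilon^4)=-\epsilon^3+o(\epsilon^3).
\end{align*}
Fix $\epsilon$ small enough that $K_{13}<0$, and take constant intensities $x=(1,R,R^2)$. As $R\to\infty$, \Eq{A} gives $A_1=K_{13}R^2+O(R)$, while $A_2$ and $A_3$ are $O(R)$. Thus, for any Gaussian scan with $\ell_1>0$, we have $h(0)<0$ once $R$ is large enough. This is a classical revival.

\section{Tolerance of the symmetric scan}\label{app:ball}

Subtracting the row and column means from the matrix $z$ in \Eq{ball} changes $T$ by diagonal factors and does not increase the Frobenius norm $Z$ of $z$. We may thus assume that $z=u+iv$, with $u$ and $v$ real, has vanishing row and column sums, and that $Z\leq3/10$. We will use the power-series bound
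\begin{equation}\label{exp}
|e^\zeta-1-\zeta|\leq\frac{|\zeta|^2}{2(1-|\zeta|/3)}\leq\frac58|\zeta|^2,\qquad|\zeta|\leq\frac35 .
\end{equation}

Put $\psi_j=v_{j\beta}-v_{j\alpha}$. Equation~\eqref{K} becomes $K_{\gamma\nu}=-2\re\big(\omega^{-1}\sum_je^{\zeta_j}\big)$, where
\begin{equation*}
\zeta_j=2u_{j\nu}-u_{j\alpha}-u_{j\beta}+i(\psi_{j+1}-\psi_{j+2}).
\end{equation*}
The $\zeta_j$ sum to zero. By the Cauchy-Schwarz inequality, the squares of their real parts sum to at most $6\|u\|^2$. The squares of their imaginary parts sum to $3\sum_j\psi_j^2\leq6\|v\|^2$. Hence $\sum_j|\zeta_j|^2\leq6Z^2$. For three numbers with zero sum, $|\zeta_j|^2\leq\frac23\sum_i|\zeta_i|^2$, so $|\zeta_j|\leq2Z\leq3/5$. Equation~\eqref{exp} then gives
\begin{equation*}
|K_{\gamma\nu}-3|\leq2\cdot\tfrac58\cdot6Z^2\leq0.675 .
\end{equation*}

Taking moduli term by term in \Eq{C} gives $|C|\leq2\sum_\pi e^{\chi_\pi}$. Here $\pi$ runs over the six permutations of $(1,2,3)$, and $\chi_\pi=-\sum_\gamma u_{\pi(\gamma)\gamma}$. The vanishing row and column sums imply $\sum_\pi\chi_\pi=0$ and
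\begin{equation*}
\sum_\pi\chi_\pi^2=2\|u\|^2+\sum_{i\neq j}\sum_{\gamma\neq\nu}u_{i\gamma}u_{j\nu}=3\|u\|^2 .
\end{equation*}
In particular $|\chi_\pi|<3/5$, and \Eq{exp} gives $|C|\leq12+\frac{15}4Z^2\leq12.3375$.

We conclude that $k\geq2.325$ and $k'\leq3.675<3k$. Moreover,
\begin{equation*}
16k\geq37.2>37.0125\geq3\re C,
\end{equation*}
as required in Sec.~\ref{sec:lossy}.

\section{Classical revivals for $N\geq4$}\label{app:N}

Feed ports $0$, $1$, and $-1$ of a Bell $N$-port with pure pulses of constant intensities $1$, $1/2$, and $\epsilon$. Leave the other ports empty. Delay only the last pulse, and let $r$ be the modulus of its overlap with the other two. With $c_j=a_0+\omega^ja_1$, and the phase of the overlap absorbed into $\xi_{-1}$,
\begin{equation*}
NI_j=|c_j+r\,\omega^{-j}a_{-1}|^2+(1-r^2)\epsilon .
\end{equation*}
Since $\prod_jc_j=a_0^N-(-a_1)^N$, we have
\begin{equation*}
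Q_j\equiv\prod_{i\neq j}c_i=\sum_{n=0}^{N-1}a_0^{N-1-n}(-\omega^ja_1)^n .
\end{equation*}
Thus $\av{|Q_j|^2}=2-2^{1-N}$ and $\sum_j\omega^{-j}Q_j=-Na_0^{N-2}a_1$. The quantity $N^NF_N$ is a polynomial in $\epsilon$ and $r^2$. Its term of order $\epsilon^0$ does not depend on $r$, and the coefficient of $\epsilon$ is
\begin{multline*}
r^2\Big\langle\Big|\sum_j\omega^{-j}Q_j\Big|^2\Big\rangle+(1-r^2)\sum_j\av{|Q_j|^2}\\
=r^2\frac{N^2}{2}+(1-r^2)N\big(2-2^{1-N}\big).
\end{multline*}
For $N\geq4$ we have $N/2>2-2^{1-N}$. For small $\epsilon$, therefore, $F_N$ is strictly increasing in $r^2$ on $[0,1]$, and it has a peak at zero delay.

\end{document}
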